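\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\1}{\mathbf 1}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Energy bounds and Wightman reconstruction\\
for reflection positive conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
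Let $d\ge3$ and let $G=\SO_0(1,d+1)$ be the euclidean conformal group.
By the L\"uscher--Mack Theorem, a reflection positive conformal field theory
on $\R^d$ carries a unitary representation of the dual group $G^c$.
That its correlation functions continue to distributions on Minkowski space is
known for at most four points, or under growth assumptions on all correlation
functions. We show that a growth assumption on a single field suffices:
if the stress tensor satisfies a polynomial energy bound, then so does every
field. As a consequence, the linear growth condition of Osterwalder and
Schrader holds, and all fields become Wightman fields, both on Minkowski space
and on the Einstein cylinder.
\end{abstract}

\section{Introduction}

Let $G=\SO_0(1,d+1)$ be the M\"obius group of $\R^d\cup\{\infty\}$, let
$\theta$ be the reflection in the hyperplane $x^0=0$, and put
$\tau(g)=\theta g\theta$. The dual of the symmetric Lie algebra $(\g,\tau)$ is
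$\g^c\cong\mathfrak{so}(2,d)$. The simply connected group $G^c$ with this Lie
algebra acts on the Einstein cylinder $\R\times S^{d-1}$, which contains
Minkowski space as an open subset.

A $G$-invariant reflection positive system of correlation functions determines
a Hilbert space. The L\"uscher--Mack Theorem \cite{LM75}, or the integrability
theorems of Merigon, Neeb and \'Olafsson \cite{MNO15}, provide a unitary
representation of $G^c$ on it. This is one half of the passage from a euclidean
to a relativistic theory. The other half is the \emph{reconstruction problem}:
When do the fields continue to operator-valued distributions on which $G^c$
acts covariantly?

Three kinds of answers are available.
\begin{itemize}
\item[(OS)] The first proof of the Osterwalder--Schrader Theorem \cite{OS73}
has a gap. Analytic continuation is always possible \cite{Gl74}, but to obtain
distributions as boundary values one adds the \emph{linear growth condition},
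a bound on all $n$-point functions with controlled dependence on $n$
\cite{OS75}.
\item[(4P)] Kravchuk, Qiao and Rychkov \cite{KQR21} derive the Wightman axioms
for scalar correlation functions of at most four points from the axioms of
conformal field theory. They leave higher $n$ open and describe the linear
growth condition as apparently impossible to verify from these axioms.
\item[(EB)] For $d=2$, Wightman fields are constructed from polynomial energy
bounds on all fields, or on a generating set \cite{CKLW18,AMT24}.
\end{itemize}
On the cylinder even less is known. L\"uscher and Mack obtain holomorphic
functions, and it has remained open whether their boundary values are
distributions (see \cite{KQR21}, and \cite{Qi22} for scalar four-point
functions).

In this paper we reduce all these questions, for theories with a stress tensor
in dimension $d\ge3$, to one estimate for one field. Write $V_E$ for the span
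of the states of conformal energy at most $E$. A field $a$ is \emph{energy
bounded} if the matrix elements of $a(0)$ between unit vectors of $V_E$ grow
at most polynomially in $E$. Section~\ref{sec:2} contains the precise
definitions.

\begin{thm}\label{thm:main}
Consider a euclidean conformal field theory in dimension $d\ge3$ whose stress
tensor is energy bounded. Then the following assertions hold.
\begin{itemize}
\item[\rm(a)] Every field is energy bounded. More precisely, there is a
$\kappa>0$ such that every $a\in V_\Delta$ satisfies
\[ |\la u,a(0)u'\ra|\le C_a(1+E)^{\kappa\Delta}\|u\|\,\|u'\|
\quad\text{for}\quad u,u'\in V_E,\ E\ge0 .\]
\item[\rm(b)] Every finite set of fields satisfies the linear growth condition.
\item[\rm(c)] All fields continue to local, $G^c$-covariant operator-valued
distributions on the Einstein cylinder. On Minkowski space they satisfy the
Wightman axioms, and their Schwinger functions are the given correlation
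functions.
\end{itemize}
\end{thm}

The fields may be charged and may have any dimension and any integer spin.
They need not be generated by the stress tensor, and no net of von Neumann
algebras is assumed. The hypothesis is a special case of (a), so it is
necessary for (a). We do not derive it from the other axioms, and we say
nothing about theories without a stress tensor.

The key idea is to study the vector $\Psi$ created by fields $a,b\in V_E$ at
the euclidean times $1$ and $R$. Its squared norm is a four-point function
which tends to $\|a\|^2\|b\|^2$ as $R\to\infty$. We show that the limit is
reached, up to a factor $2$, when $R$ is a power of $E$. The logarithmic
derivative of this function is the flux of the stress tensor through a sphere.
For $d\ge3$ there are many mutually spacelike regions near the light cone of
the origin, and after averaging over rotations $\Psi$ looks the same in all of
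them. A sizeable flux would allow us to extract energy from each region, in
total more than $\Psi$ has. All estimates are made relative to the largest
four-point function on $V_E$, so that the size of higher correlation functions
of $a$ and $b$ never enters.

Several ingredients have ancestors. The extraction of energy is a quantitative
form of the Araki--Borchers theorem that positive energy translations fix the
center of an algebra, and it is close to \cite{Bu90} and to passivity
\cite{PW78}. Lemma~\ref{lem:two} is an operator version of the radial
coordinate estimates of \cite{KQR21}. Lemma~\ref{lem:mom} adapts the use of
locality in \cite{Fr85}, and Lemma~\ref{lem:trunc} uses commutator estimates
in the spirit of \cite{DF77}. The plan of bounding a four-point function in
terms of itself was suggested by Adve's work on hyperbolic surfaces
\cite{Ad25}.

The article is organized as follows. Section~\ref{sec:2} states the axioms and
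shows that energy bounded fields are Wightman fields. In Section~\ref{sec:3}
we estimate vectors created by two fields, and in Section~\ref{sec:4} we
construct bounded local operators from the stress tensor. Section~\ref{sec:5}
contains the main estimate, from which Theorem~\ref{thm:main} is derived in
Section~\ref{sec:6}. Two lemmas on holomorphic functions are proved in the
appendix.

\section{Euclidean conformal field theories}\label{sec:2}

In this section we fix the setting and collect its general consequences.
Throughout, $d\ge3$, and scalar products are linear in the second argument.

\subsection{Correlation functions and the dual group}

Let $e=e_0,e_1,\dots,e_{d-1}$ be the standard basis of $\R^d$ and $P\subset G$
the stabilizer of $e$. We write $t_x$ for translations, $\delta_\lambda$ for
dilations and $\varpi=\mathrm{diag}(-1,-1,1,\dots,1)$. Let
$G_2\cong\mathrm{PSL}_2(\C)$ be the subgroup of $G$ formed by the M\"obius maps
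of the plane $\Sigma=\R e_0+\R e_1$. The Cayley transform $\mathbf c\in G_2$,
with $\mathbf c(se)=\frac{1+s}{1-s}e$, maps the unit ball onto $\{x^0>0\}$.

For a unitary representation $(U,\cH)$ of $G^c$ we extend $dU$ to $\g_\C$. Let
$D$ and $-H$ be the selfadjoint operators corresponding to the generators of
$\mathbf c\delta_\lambda\mathbf c^{-1}$ and $t_{se}$. Suppose that $D\ge0$ has
compact resolvent. Let $V_E$ be the spectral subspace of $D$ for $[0,E]$ and
$V=\bigcup_EV_E$. The Lie algebra of $P$ preserves each $V_E$. We write $\cH^s$
for the Sobolev spaces defined by $1+D$, so that $\cH^\infty$ is the space of
smooth vectors. Recall that $H\ge0$.

\begin{defn}\label{def:cft}
A \emph{euclidean conformal field theory} consists of
\begin{itemize}
\item a representation $(U,\cH)$ as above, for which $\ker D$ is spanned by a
unit vector $\Omega$ and the action on each $V_E$ integrates to $P$,
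\item an antiunitary involution $\Theta$ commuting with $D$, and
\item correlation functions $\la a_1[g_1]\cdots a_n[g_n]\ra$, multilinear in
$a_j\in V$ and defined for $g_j\in G$ with distinct points $g_je$.
\end{itemize}
Put $a(x):=a[t_{x-e}]$ and $a[g]^\theta:=(\Theta a)[\tau(g)\varpi]$. We require:
\begin{itemize}
\item[(E0)] Each correlation function is real analytic, and
$\la a_1(x_1)\cdots a_n(x_n)\ra$ is bounded by a multiple of some power of
$(1+\max|x_j|)/\min(1,|x_i-x_j|)$.
\item[(E1)] The correlation functions are invariant under left multiplication
of all $g_j$ by $g\in G$, and $a[gp]=(pa)[g]$ for $p\in P$.
\item[(E2)] To each product $A=a_1[g_1]\cdots a_n[g_n]$ with all points in
$\{x^0>0\}$ belongs a vector $A\Omega\in\cH^\infty$, such that
$\la A\Omega,B\Omega\ra=\la A^\theta B\ra$ and $a[\1]\Omega=a$. For $\xi\in\g$,
the operator $dU(\xi)$ acts on these vectors as the derivative along left
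multiplication by $\exp s\xi$.
\item[(E3)] The correlation functions are symmetric, and factors $\Omega[g]$
may be omitted.
\end{itemize}
\end{defn}

\begin{rem}
No uniformity is required in (E0). Axiom (E2) contains reflection positivity,
which conversely produces $\cH$ and $U$ by \cite{LM75,MNO15}. Its remaining
content is that single fields at $e$ span a dense subspace, which is the
convergent operator product expansion of the conformal bootstrap. By
Fr\"ohlich's Theorem \cite{Fro80}, the operators $\lambda^D$ for $\lambda\le1$
and $e^{-sH}$ for $s\ge0$ act on the vectors $A\Omega$ by the corresponding left
multiplications, and so does the identity component of $G^\tau$. We also note
that $a(x)^\theta=\bar a(\theta x)$, where $\bar a:=t_{2e}\varpi\Theta a$.
\end{rem}

\begin{defn}
A \emph{stress tensor} is a field $T(x;\xi,\xi')$, symmetric and bilinear in
$\xi,\xi'\in\C^d$, with the following properties. An element $g\in G$ transforms
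it into $|g'(x)|^{d-2}T(gx;g'(x)\xi,g'(x)\xi')$, we have
$T(x;\xi,\xi')^\theta=T(\theta x;\theta\bar\xi,\theta\bar\xi')$, and the Ward
identity
\begin{equation}\label{eq:ward}
\int_{S^{d-1}}r^{d-2}\la T(rn;rn,rn)\,AB\ra\,dn
=\pm\frac{d}{d\lambda}\Big|_{\lambda=1}\la(\delta_\lambda A)B\ra
\end{equation}
holds, with a fixed sign, if the points of $A$ lie inside and those of $B$
outside the sphere $|x|=r$.
\end{defn}

\begin{defn}
For $u,u'\in V$ put $\la u,a(0)u'\ra:=\la u[\1]^\theta a(0)u'[\1]\ra$. A field
is \emph{energy bounded} if there are $C,N$ such that the elements $a$ of a
basis of the $P$-module generated by it satisfy
\[ |\la u,a(0)u'\ra|\le C(1+E)^N\|u\|\,\|u'\|\quad\text{for}\quad
u,u'\in V_E,\ E\ge0. \]
\end{defn}

\subsection{Locality}

Minkowski space is the set of $x\in\C^d$ for which $t:=ix^0$ and
$x^1,\dots,x^{d-1}$ are real. From now on, real and imaginary parts refer to
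these coordinates. We use the following theorem of Glaser \cite{Gl74} (see also
\cite{OS75}, and the review in \cite{KQR21}); its proof does not depend on the
dimension or on the tensor type of the fields.

\emph{Under the Osterwalder--Schrader axioms without growth condition, each
correlation function extends, for each ordering $\pi$ of its points, to a
Lorentz covariant holomorphic function $W_\pi$ on the tube where the imaginary
parts of consecutive differences are future timelike.}

No bounds on $W_\pi$ are asserted. We therefore phrase Jost's argument for
locality \cite{Jo65} in terms of hyperfunctions.

\begin{lem}\label{lem:loc}
Let $\mathcal O$ be an open set of real configurations. Suppose that $\pi'$
arises from $\pi$ by successive exchanges of neighbors which are spacelike
separated throughout $\mathcal O$. If $W_\pi$ and $W_{\pi'}$ have distribution
boundary values on $\mathcal O$, then these coincide. The same holds if some of
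the points are restricted to $\Sigma_\C$.
\end{lem}

\begin{proof}
Every $W_\pi$ has a hyperfunction boundary value. It does not change if the cone
of approach is shrunk, and it equals the distribution boundary value if the
latter exists \cite[Sect.~9.3]{Ho90}. So it suffices to compare hyperfunction
boundary values for one exchange, say of $z_i$ and $z_j$.

Let $\mathcal F$ be the set of configurations for which $z_j-z_i$ is real and
spacelike, while the other consecutive differences have future timelike
imaginary parts. It is connected and contains euclidean configurations. Given a
point of $\mathcal F$, choose a boost generator $B$ for which $B(z_j-z_i)$ is
future timelike. For small $\eps>0$, the maps $e^{\pm i\eps B}$ move this point
into the two tubes. By covariance, both functions extend holomorphically to a
neighborhood of $\mathcal F$. The extensions agree near the euclidean points by
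(E3), hence everywhere. Near a real point $x$, the map $e^{i\eps B}$ shifts
imaginary parts by $\eps Bx+o(\eps)$. The common extension is therefore defined
on a wedge over $x$ whose cone meets the cones of both tubes, and the boundary
values agree. All this is compatible with restricting points to $\Sigma_\C$.
\end{proof}

\subsection{Energy bounded fields}

The following passage from energy bounds to fields is essentially standard
(cf.\ \cite{FH81,CKLW18}).

\begin{prop}\label{prop:W}
Energy bounded fields define $G^c$-covariant, mutually local distributions on
the Einstein cylinder, with values in the operators on $\cH^\infty$ and tempered
on Minkowski space. Matrix elements of their products between vectors $A\Omega$
are the continuations of the corresponding correlation functions.
\end{prop}

\begin{proof}
By a dyadic decomposition of $D$, the form $a(0)$ extends to a bounded operator
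$\cH^m\to\cH^{-m}$ for $m=N+1$. We claim that
\begin{equation}\label{eq:ins}
\la A^\theta a(0)B\ra=\la A\Omega,a(0)B\Omega\ra .
\end{equation}
Choose $\lambda<1$ so close to $1$ that
$\mathbf c\delta_\lambda^{-1}\mathbf c^{-1}$ keeps the points of $B$ in the upper
half space. It moves $0$ into the lower one. By (E1) and (E2), the left side is
then a continuous linear functional of $\lambda^{-D}B\Omega$. So we may expand
$B\Omega$ in eigenvectors of $D$. Expanding $A\Omega$ in the same way proves
\eqref{eq:ins}.

By (E1), the operators $U(g)a(0)U(g)^{-1}\colon\cH^m\to\cH^{-m}$ are equivariant
under the connected stabilizer of $0$ in $G^c$. They therefore define a covariant
field on the cylinder. For a test section $f$ we have $i[D,a(f)]=a(\cD f)$, where
$\cD$ is a first order differential operator. Let $\Pi_p$ be the spectral
projection of $D$ for $[p,p+1)$. For $|p-q|\ge2$ and all $j$ we obtain
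\begin{equation}\label{eq:block}
\|\Pi_pa(f)\Pi_q\|\le(|p-q|-1)^{-j}(2+p)^m(2+q)^m
\|a(\cD^jf)\|_{\cH^m\to\cH^{-m}} .
\end{equation}
Hence $a(f)$ preserves $\cH^\infty$. In Minkowski coordinates $\cD$ has
polynomial coefficients, and translations grow polynomially on each $\cH^s$. This
gives temperedness.

By the spectrum condition, matrix elements of products have holomorphic
continuations. At time-ordered euclidean points these are products of operators
$a(0)$, space translations and operators $e^{-sH}$. By \eqref{eq:ins} and
induction on the number of factors, they equal the correlation functions.

For locality, apply Lemma~\ref{lem:loc} to the two middle points of a four-point
function with arbitrary $u,u'\in V$ at its ends. By covariance, the vectors
$u(z)\Omega$ grow polynomially in each $\cH^s$ at the boundary of the tube, so
that both orderings have distribution boundary values. Thus the commutator of
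spacelike separated fields has vanishing matrix elements on $V$. Any two
spacelike points of the cylinder can be moved into Minkowski space by $G^c$.
\end{proof}

In the sequel $T$ is energy bounded. The letters $C$ and $c$ denote positive
constants which depend only on $d$ and on the energy bound of $T$, and which may
change from line to line. We assume $E\ge2$.

\section{Vectors created by two fields}\label{sec:3}

In this section we show that every vector created by two fields from $V_E$ is
controlled by a single four-point function. For $a,b\in V_E$ and $R>1$ put
\[ \Psi^R_{ab}:=a[\1]\,b[\delta_R]\,\Omega,\qquad F_{ab}(R):=\|\Psi^R_{ab}\|^2,
\qquad M(R):=\max_{\|a\|=\|b\|=1}F_{ab}(R). \]
Taking $a=b=\Omega$ shows that $M(R)\ge1$.

We have $F_{ab}(R)=\la(\Theta b)[\delta_R\varpi]\,(\Theta a)[\varpi]\,a[\1]\,
b[\delta_R]\ra$. Applying $\mathbf c\delta_{2/R}$ to this function gives
\begin{equation}\label{eq:t}
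F_{ab}(R)=\la\mathsf q_b,(4/R)^D\mathsf p_a\ra\quad\text{for}\quad R\ge4 .
\end{equation}
Here $\mathsf p_a=(\Theta a)[\mathbf c\delta_{1/2}\varpi]\,
a[\mathbf c\delta_{1/2}]\Omega$, and $\mathsf q_b$ is the vector of the reflection
of the product $(\Theta b)[\mathbf c\delta_2\varpi]\,b[\mathbf c\delta_2]$. Both
are independent of $R$. Since $\ker D=\C\Omega$, we get
$F_{ab}(R)\to\|a\|^2\|b\|^2$, and since $\dim V_E<\infty$,
\begin{equation}\label{eq:lim}
\lim_{R\to\infty}M(R)=1 .
\end{equation}

On $\Sigma_\C$ we use the coordinates $z^\pm=t\pm x^1$, in which $e=(i,i)$. The
dual of the Lie algebra of $G_2$ is $\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$,
and its summands act on $z^+$ and $z^-$ by real M\"obius maps. Accordingly
$D=L^++L^-$, where $\lambda^{L^\pm}$ corresponds to multiplication of
$\xi^\pm:=(z^\pm-i)/(z^\pm+i)$ by $\lambda$.

Unitarity gives $L^\pm\ge0$. In particular, the generator $J$ of any plane
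rotation in $P\cap G^\tau$ satisfies $|J|\le D$. The lowering operators $L_1^\pm$
have norm at most $CE$ on $V_E$, and their powers of order $>E$ vanish there. A
pair $g$ of complex M\"obius maps transforms $a(z)$ into $(j(g,z)a)(gz)$, where
\[ j(g,z)=\prod\nolimits_\pm\exp(\alpha^\pm L_1^\pm)\exp(\beta^\pm L^\pm),
\qquad e^{\beta^\pm}=(g^\pm)'(z^\pm), \]
and $\alpha^\pm$ is a rational function of the first two derivatives. If
$|g'|$, $1/|g'|$ and $|g''|$ are at most $\varkappa$ at $z$, it follows that
\begin{equation}\label{eq:j}
\|j(g,z)^{\pm1}|_{V_E}\|\le(\varkappa E)^{CE}.
\end{equation}
This holds for every choice of $\beta^\pm$, because $L^\pm$ is selfadjoint.

Let $\mathcal Z$ be the set of pairs $(z_1,z_2)$ with $\Im z_j^\pm>0$ and
$z_1^\pm\ne z_2^\pm$. Let $\varkappa=\varkappa(z_1,z_2)$ be the maximum of $2$ and
the numbers $|z_j^\pm|$, $1/\Im z_j^\pm$, $1/|z_1^\pm-z_2^\pm|$.

\begin{lem}\label{lem:two}
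The vector $a(z_1)b(z_2)\Omega$ extends to a holomorphic function on the
universal cover of $\mathcal Z$, covariant under
$\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$. For unit vectors $a,b\in V_E$ and
$R\ge CE$, every branch satisfies
\[ \|a(z_1)b(z_2)\Omega\|\le(\varkappa R)^{CE}M(R)^{1/2}. \]
If $|z_j^\pm|\le3$ and $\Im z_j^\pm\ge s$, then the same bound holds for
$e^{csD}a(z_1)b(z_2)\Omega$.
\end{lem}

\begin{proof}
Let $R'>1$ and $\rho=(R'-1)/(R'+1)$. For a euclidean point $z$ with
$0<|\xi^\pm|<\rho$, covariance gives
\begin{equation}\label{eq:rad}
a(z)b(e)\Omega=(\xi^+/\rho)^{L^+}(\xi^-/\rho)^{L^-}a'(R'e)\,b'(e)\Omega ,
\end{equation}
where $a',b'$ arise from $a,b$ by inverse cocycles $j^{-1}$. The right side is
holomorphic in $\log\xi^+$ and $\log\xi^-$ for $|\xi^\pm|<\rho$. For general $z_2$
we apply $U(g)$, where $g^\pm(z)=\Re z_2^\pm+z\Im z_2^\pm$.

Since vectors in the range of $\lambda^D$, $\lambda<1$, are analytic, this defines
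a real analytic function on the universal cover of $\mathcal Z$. Near euclidean
points it agrees, by infinitesimal covariance, with the holomorphic extension of
the euclidean vector. Hence it is holomorphic and covariant everywhere.

The first two factors in \eqref{eq:rad} are contractions. With \eqref{eq:j} we
obtain
\begin{equation}\label{eq:rad2}
\|a(z_1)b(z_2)\Omega\|\le(R'E)^{CE}M(R')^{1/2}
\quad\text{for}\quad R'\ge\varkappa^{C}.
\end{equation}
The vectors $\mathsf p_a$ and $\mathsf q_b$ belong to fixed configurations. So
\eqref{eq:rad2} with $R'=R$ bounds their norms by $R^{CE}M(R)^{1/2}$, and
\eqref{eq:t} gives $M(R')\le R^{CE}M(R)$ for all $R'\ge4$. Inserting this into
\eqref{eq:rad2} with $R'=\varkappa^C$ proves the estimate.

The operator $e^{csD}$ multiplies the coordinates $\xi_j^\pm$ by $e^{cs}$. For
small $c$ this changes $\varkappa$ by a bounded factor, which proves the last
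assertion.
\end{proof}

\section{Bounded local operators}\label{sec:4}

In this section we derive from the energy bound three facts about the smeared
stress tensor and its truncations.

Fix a small neighborhood $\cN$ of $e_1$ in Minkowski space. For $A\ge1$, we call a
real tensor-valued test function $h$ \emph{$A$-regular} if it is supported in $\cN$
and
\[ \|\partial^\alpha h\|_{L^1}\le A^{|\alpha|+1}|\alpha|!^2
\quad\text{for all }\alpha. \]
The operator $T(h)$ is symmetric on $\cH^\infty$. Since $\cD$ has first order and
polynomial coefficients, the Leibniz rule gives a constant $C_1$ with
\begin{equation}\label{eq:gev}
\|\partial^\alpha\cD^jh\|_{L^1}\le(C_1A)^{|\alpha|+j+1}(|\alpha|+j)!^2 .
\end{equation}
Put $h_j:=(8C_1A)^{-j}j!^{-2}\cD^jh$. Then $2^jh_j$ is $4C_1A$-regular.

\begin{lem}\label{lem:pow}
If $h$ is $A$-regular, $n\ge1$ and $0<s\le1$, then
$\|T(h)^ne^{-sD}\|\le(CAn/s)^{Cn}$. Moreover, $T(h)$ maps $\cH^{r+C}$ to $\cH^r$,
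with a norm bounded in terms of $A$ and $r$.
\end{lem}

\begin{proof}
We insert \eqref{eq:gev} into \eqref{eq:block}, with $j$ of the order
$\sqrt{|p-q|/A}$, and get
\[ \|\Pi_pT(h)\Pi_q\|\le CA(2+p)^m(2+q)^m\exp\big(-c\sqrt{|p-q|/A}\big). \]
Schur's test gives the second assertion. Since
$|\sqrt p-\sqrt q|\le\sqrt{|p-q|}$, it also gives
\[ \|e^{r'\sqrt D}T(h)e^{-r\sqrt D}\|\le\big(CA/(r-r')\big)^C
\quad\text{for}\quad0\le r'<r\le cA^{-1/2}. \]
Take $r=c\sqrt{s/A}$ and divide $[0,r]$ into $n$ equal parts. Then
$\|T(h)^ne^{-r\sqrt D}\|\le(CAn/s)^{Cn}$, and $\|e^{r\sqrt D-sD}\|\le C$.
\end{proof}

The operators $T(h)$ need not be essentially selfadjoint. We truncate them with
the help of a sum of squares which controls its own commutators with $D$.

\begin{lem}\label{lem:trunc}
Let $h$ be $A$-regular, $S\ge1$ and $Q:=\sum_{j\ge0}T(h_j)^2$. There is a bounded
selfadjoint operator $Y$ preserving $\cH^\infty$ such that
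\[ \|Y\|\le S,\qquad|\la\psi,(T(h)-Y)\psi\ra|\le S^{-1}\|\psi\|\,\|Q\psi\|
\quad\text{for}\quad\psi\in\cH^\infty. \]
It commutes with every continuous operator on $\cH^\infty$ that commutes with all
$T(h_j)$. In particular, conformal transforms of $Y$ with spacelike separated
supports commute.
\end{lem}

\begin{proof}
Put $X_j=T(h_j)$. By Lemma~\ref{lem:pow}, the series for $Q$ converges on
$\cH^\infty$. Moreover $(\ad D)^lX_j$ is a multiple of $X_{j+l}$, with a
coefficient of size $O((j+1)^{2l})$.

{\bf Step 1.} We show that $1+S^{-2}Q$ is a bijection of $\cH^\infty$. Fix an
integer $k\ge1$ and put $W=(\Lambda+D)^k$ with $\Lambda\ge1$. In this step,
constants may depend on $A$ and $k$, but not on $j$ or $\Lambda$. Moving $W^2$ to
the left of $X_j$ gives
\[ \la W^2\psi,X_j^2\psi\ra=\|WX_j\psi\|^2+\sum_{l=1}^{2k}\binom{2k}l
\big\la(\Lambda+D)^{-l}W\big((-\ad D)^lX_j\big)\psi,\,WX_j\psi\big\ra . \]
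Where $D>(j+1)^4$, we have $(j+1)^2(\Lambda+D)^{-1}\le\Lambda^{-1/2}$. On the
complementary spectral subspace we use
$\|1_{D\le p}X_{j+l}\|\le C2^{-j}(1+p)^C$ and
$\|\psi\|\le\Lambda^{-k}\|W\psi\|$. Together these give
\[ (j+1)^{2l}\|(\Lambda+D)^{-l}WX_{j+l}\psi\|\le
C\Lambda^{-1/2}\big(\|WX_{j+l}\psi\|+2^{-j/2}\|W\psi\|\big). \]
Summing over $j$, we find for large $\Lambda$
\[ \Re\la W^2\psi,(1+S^{-2}Q)\psi\ra\ge\tfrac12\|W\psi\|^2 . \]
Given $\phi\in\cH^\infty$, let $\psi_E\in V_E$ solve the compression of
$(1+S^{-2}Q)\psi=\phi$ to $V_E$. Then $\|W\psi_E\|\le2\|W\phi\|$ for every $k$, with
$\Lambda=\Lambda(k)$. A weak limit of the $\psi_E$ is a smooth solution. Injectivity
follows from $Q\ge0$.

{\bf Step 2.} The inverse $Z$ of $1+S^{-2}Q$ is symmetric, and
$\|X_0Z\psi\|^2\le\la Z\psi,QZ\psi\ra\le S^2\|\psi\|^2$. So
$Y:=\frac12(X_0Z+ZX_0)$ has norm at most $S$. The identity $1-Z=S^{-2}ZQ$ gives the
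second estimate. An operator commuting with all $X_j$ commutes with $Q$, hence with
$Z$ and $Y$. Applying this twice, together with the locality of $T$, proves the last
assertion.
\end{proof}

\begin{lem}[Extraction of energy]\label{lem:pass}
Let $\omega$ be a normal state with $\omega(H)<\infty$. Let $Y_1,\dots,Y_K$ be
bounded selfadjoint operators for which $\dot Y_j:=i[H,Y_j]$ is bounded. Suppose
that
\[ [Y_j,\dot Y_l]=0\ \text{ for } j\ne l,\qquad\omega(\dot Y_j)=\beta,\qquad
\|Y_j\|\,\|\dot Y_j\|\le B . \]
Then $\beta^2\le4B\,\omega(H)/K$.
\end{lem}

\begin{proof}
For $Y=\sum_jY_j$ we have $\|[Y,\dot Y]\|\le2KB$. Therefore
\[ 0\le\omega(e^{-isY}He^{isY})\le\omega(H)+sK\beta+s^2KB
\quad\text{for all}\quad s\in\R. \qedhere \]
\end{proof}

\section{The main estimate}\label{sec:5}

This section is devoted to the following theorem.

\begin{thm}\label{thm:est}
There is a $\kappa>0$ such that $M(R)\le2$ for all $E\ge2$ and $R\ge E^\kappa$.
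\end{thm}

We fix $E$ and $R$, and put
\[ S:=R^{1/20},\qquad\ell:=E\log R . \]
If $\kappa$ is large, then $R\ge E^\kappa$ implies that $S$ exceeds any prescribed
power of $\ell$. We use this freely.

Choose unit vectors $a,b\in V_E$ with $F_{ab}(R)=M(R)$, and put $\Psi=\Psi_{ab}^R$.
Let $\omega$ be the average of the vector state of $\Psi/\|\Psi\|$ over the spatial
rotations $\SO(d-1)$. These rotations fix $e$ and commute with $\delta_R$. Hence each
rotated vector is again of the form $\Psi^R_{a'b'}$, with unit vectors $a',b'$ and
squared norm $M(R)$. We have $\Psi=e^{-H/2}\Psi'$, where $\Psi'$ is created at $e/2$
and $(R-\frac12)e$. Lemma~\ref{lem:two} gives $\omega(e^H)\le e^{C\ell}$, and by
Jensen's inequality
\begin{equation}\label{eq:H}
\omega(H)\le C\ell .
\end{equation}

Put $\mathbf t(x):=\omega(T(x))$. As $\Psi=e^{-H/2}\Psi'$, this tensor field is
holomorphic near Minkowski space. It continues the normalized euclidean five-point
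function, which we also denote by $\mathbf t$. Let
\begin{equation}\label{eq:uv}
S\le u\le S^3,\qquad S^{18}\le v\le S^{19},
\end{equation}
and let $\gamma=\gamma_{u,v}$ be the product of a boost and a dilation given by
\[ x^+\mapsto vx^+,\qquad x^-\mapsto ux^-,\qquad
x^j\mapsto\sqrt{uv}\,x^j\quad(j\ge2), \]
where $x^\pm=t\pm x^1$. For an operator $X$ we write
$X^\gamma:=U(\gamma)XU(\gamma)^{-1}$. With $\nu=(d-2)/2$ we then have
\begin{equation}\label{eq:tg}
\mathbf t^\gamma(x;\xi,\xi'):=\omega\big(T(x;\xi,\xi')^\gamma\big)
=(uv)^\nu\,\mathbf t(\gamma x;\gamma\xi,\gamma\xi').
\end{equation}

\subsection{Bounds in the complex domain}

Let $r=\sqrt R=S^{10}$. On the euclidean sphere of radius $r$, the function
$r^{d-2}\mathbf t(x;x,x)$ depends only on $\zeta=x^0/r$. We denote it by $\phi(\zeta)$.
By the Ward identity \eqref{eq:ward},
\begin{equation}\label{eq:flux}
|R\,\partial_R\log F_{ab}(R)|\le C\sup_{-1\le\zeta\le1}|\phi(\zeta)| .
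\end{equation}

\begin{lem}\label{lem:cx}
The field $\mathbf t^\gamma$ is holomorphic and bounded by $e^{C\ell}$ on a fixed
complex neighborhood of $e_1$. The function $\phi$ is holomorphic and bounded by
$e^{C\ell}$ for $|\zeta|\le r/10$. For $uv=R$ we have
\[ \phi\big(-i(v-u)/2r\big)=\mathbf t^\gamma(e_1;e_1,e_1). \]
\end{lem}

\begin{proof}
Let $x=r'ke_1$ with $4<r'<R/4$ and $k\in\SO(d)$. We apply
$\mathbf ck^{-1}\delta_{1/r'}$ to the five-point function and use \eqref{eq:ins}. This
expresses $r'^{\,d}T(x;k\xi,k\xi')$, inserted into $F_{ab}(R)$, as
\[ \big\la\mathsf q_b,\,(4r'/R)^D\,U(\tilde k)\,B_{\xi\xi'}\,U(\tilde k)^{-1}
(4/r')^D\,\mathsf p_a\big\ra,\qquad\tilde k=\mathbf ck\mathbf c^{-1}. \]
Here $B_{\xi\xi'}$ is a component of $2^{-D}T(\mathbf ce_1)2^{-D}$, hence a fixed
bounded operator. By Lemma~\ref{lem:two},
$\|\mathsf p_a\|\,\|\mathsf q_b\|\le e^{C\ell}M(R)$.

Since $|J|\le D$, a plane rotation through a complex angle $\vartheta$ has norm at
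most $e^{|\Im\vartheta|\Delta}$ on the $\Delta$-eigenspace of $D$. So the expression is
holomorphic and bounded by $e^{C\ell}M(R)$ for complex $r'$ and products $k$ of plane
rotations with
\[ \exp\Big(\sum|\Im\vartheta|\Big)<\tfrac14\min(|r'|,R/|r'|). \]
By the identity theorem it still represents $\mathbf t$.

For $x=\gamma x'$ with $x'$ near $e_1$, we have $|r'|\approx\sqrt{uv}$, and the left
side is of the order $\sqrt{v/u}$. The condition holds because $u\ge S$ and
$v\le R/S$. For $x=r(e_0\sin\vartheta+e_1\cos\vartheta)$ we get a $2\pi$-periodic
holomorphic function on $|\Im\vartheta|<\log(r/4)$ which is invariant under
$\vartheta\mapsto\pi-\vartheta$. It is therefore a holomorphic function of
$\zeta=\sin\vartheta$ for $|\zeta|\le r/10$. The last formula is \eqref{eq:tg} at the
point $\gamma e_1$, whose time coordinate is $t=(v-u)/2$.
\end{proof}

\subsection{Moments of the stress tensor}

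At real points, the exponential bound of Lemma~\ref{lem:cx} can be replaced by a
polynomial one. We obtain it by estimating a high power of $T(h)$ and taking a root.

\begin{lem}\label{lem:mom}
If $h$ is $A$-regular and \eqref{eq:uv} holds, then
$\omega\big((T(h)^\gamma)^4\big)\le(A\ell)^C$.
\end{lem}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:mom}
|\la\Psi,(T(h)^\gamma)^n\Psi\ra|\le M(R)\,e^{C\ell}(CAn)^{Cn}
\quad\text{for all } n\ge1,
\end{equation}
for $\Psi$ and its rotations. Indeed, the moments of a symmetric operator on an
invariant domain are those of a positive measure. So we may apply H\"older's
inequality, with $n$ a multiple of $4$ of the order $\ell$.

{\bf Step 1.} Let $\sigma\in G_2\cap G^\tau$ act on the $x^1$-axis by
$x\mapsto(x-1)/(x+1)$. It fixes $\pm e$ and commutes with $D$. We choose $\cN$ and
$\delta>0$ so small that $\sigma\cN$ and the real $10\delta$-neighborhoods of $-e_1$
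and $e_1$ are mutually spacelike. The operator $X:=U(\sigma)T(h)^nU(\sigma)^{-1}$ is a
product of stress tensors smeared in $\sigma\cN$, and it satisfies the bound of
Lemma~\ref{lem:pow}.

The map $\gamma^{-1}$ moves the two points of $\Psi$ to $(i/v,i/u)$ and
$(iR/v,iR/u)$. Hence
\[ U(\sigma)U(\gamma)^{-1}\Psi=a_2(x_2+i\eps_2)\,a_4(x_4+i\eps_4)\,\Omega , \]
where $\|a_2\|,\|a_4\|\le e^{C\ell}$ by \eqref{eq:j}, and
\[ x_2=-e_1+O(S^{-2}),\qquad x_4=e_1+O(S^{-2}),\qquad
R^{-1}\le\eps_j^\pm\le2/S . \]
Along the flow of $\gamma^{-1}$ the points stay on the imaginary axes and keep their
order. So the branch is the one that continues the euclidean vector near
$(-e_1,e_1)$.

{\bf Step 2.} Let $a_1=\bar a_2$ and $a_3=\bar a_4$. We consider points
$z_j\in\Sigma_\C$ with $y_j=\Im z_j$, where $z_1,z_2$ are near $-e_1$ and $z_3,z_4$ are
near $e_1$. Inequalities between the $y_j$ refer to both components. Define
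\begin{align*}
\Phi_0(z)&=\la\bar a_1(\bar z_1)\bar a_3(\bar z_3)\Omega,\,
X\,a_2(z_2)a_4(z_4)\Omega\ra&&\text{for }y_1,y_3<0<y_2,y_4,\\
\Phi_+(z)&=\la\bar a_3(\bar z_3)\bar a_4(\bar z_4)\Omega,\,
X\,a_1(z_1)a_2(z_2)\Omega\ra&&\text{for }y_3<y_4<0<y_1<y_2,\\
\Phi_-(z)&=\la\bar a_1(\bar z_1)\bar a_2(\bar z_2)\Omega,\,
X\,a_3(z_3)a_4(z_4)\Omega\ra&&\text{for }y_1<y_2<0<y_3<y_4,
\end{align*}
always with the branches that continue the euclidean vectors. Let $s(y)$ be the
minimum of the numbers $|y_j^\pm|$, and let $s'(y)$ be the minimum of $s(y)$,
$y_2^\pm-y_1^\pm$ and $y_4^\pm-y_3^\pm$. By Lemmas~\ref{lem:two} and~\ref{lem:pow}, all
three functions are bounded by
\[ m(y):=M(R)\,\big(R/s'(y)\big)^{CE}\big(CAn/s(y)\big)^{Cn}. \]

By Proposition~\ref{prop:W}, they come from three orderings of one correlation
function, smeared in the variables of $T$. These orderings have distribution boundary
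values, by Lemma~\ref{lem:two} and the energy bound for $T$. They all keep $z_1$ before
$z_2$, $z_3$ before $z_4$, and the stress tensors in their order, so they differ by
spacelike exchanges only. By Lemma~\ref{lem:loc}, the functions $\Phi_0$ and $\Phi_\pm$
have the same boundary value.

{\bf Step 3.} We apply Lemma~\ref{lem:wedge} to an analytic disc. Let $s_0=S^{-1/2}$.
Let $B$ be holomorphic on the unit disc with $B(0)=0$ and
\[ \Im B(e^{i\varphi})=\operatorname{sgn}(\sin\varphi)\,(|\sin\varphi|-s_0)_+ . \]
These boundary values are Lipschitz with constant $1$, so $B$ is continuous on the
closed disc and $|B|\le C$. For $j=2,4$ put
$w_j^\pm(\lambda)=\eps_j^\pm\lambda/s_0+c_0B(\lambda)$, and
\[ z_{1},z_2=x_2\mp i\eps_2+w_2(\lambda),\qquad
z_{3},z_4=x_4\mp i\eps_4-w_4(\lambda). \]
If the constant $c_0>0$ is small, this disc stays within distance $\delta$ of
$(-e_1,-e_1,e_1,e_1)$. At $\lambda=0$, the value of $\Phi_0$ is the matrix element in
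\eqref{eq:mom}.

The boundary point $\lambda=e^{i\varphi}$ lies in the domain of $\Phi_\pm$ if
$\pm\sin\varphi>s_0$, and then $s(y)\ge c_0(|\sin\varphi|-s_0)$. It lies in the domain
of $\Phi_0$ if $|\sin\varphi|<s_0$, and then $s(y)\ge R^{-1}(s_0-|\sin\varphi|)$. In all
cases $s'(y)\ge s(y)/R$. Since $s_0\log R\le C$, we obtain
\[ \int_0^{2\pi}\log(1/s(y))\,d\varphi\le C . \]
Now Lemma~\ref{lem:wedge} gives \eqref{eq:mom}.
\end{proof}

\subsection{The flux}

\begin{prop}\label{prop:flux}
We have $|R\,\partial_R\log F_{ab}(R)|\le\ell^CS^{-1/2}$.
\end{prop}

\begin{proof}
Let $I$ be a small fixed cube centered at $e_1$, and let $\eta=c\ell^{-2}$. By
Lemmas~\ref{lem:cx} and~\ref{lem:markov}, each component $f$ of $\mathbf t^\gamma$, or
of one of its first derivatives, satisfies
\begin{equation}\label{eq:moll}
\sup_I|f|\le2\sup_I|f*\mu|+2e^{-\ell}
\end{equation}
for every probability measure $\mu$ supported in the ball of radius $3\eta$.

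Fix a probability density $\chi$ of Gevrey class $2$, supported in the unit ball. In
the following, $h$ is the product of a real constant tensor of norm one and
$\eta^{-d}\chi((x-x_0)/\eta)$, where $x_0\in I$. It is $C/\eta$-regular.

{\bf Step 1.} By Lemma~\ref{lem:mom} we have $|\omega(T(h)^\gamma)|\le\ell^C$. So
\eqref{eq:moll} gives $|\mathbf t^\gamma|\le\ell^C$ on $I$. By Lemma~\ref{lem:markov}
the same bound holds on the complex $\eta$-neighborhood of $I$, and Cauchy's estimate
yields
\begin{equation}\label{eq:poly}
|\mathbf t^\gamma|+|\nabla\mathbf t^\gamma|\le\ell^C\quad\text{on } I .
\end{equation}

{\bf Step 2.} We show that the derivative in the direction $\partial_-$ is small. The
vector $\mathbf n=\partial_-+(u/v)\partial_+$ is mapped by $\gamma$ to $u\partial_t$.
Let $Y$ be the truncation of $T(h)$ from Lemma~\ref{lem:trunc}, with parameter $S$.
Write $X(s)$, $Y(s)$ and $Q(s)$ for the translates of $T(h)$, $Y$ and $Q$ by
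$s\mathbf n$, where $|s|\le\eta$. The translates of $2^jh_j$ are $C/\eta$-regular. So
Lemma~\ref{lem:mom} gives $\omega((Q(s)^\gamma)^2)\le\ell^C$, and therefore
\begin{equation}\label{eq:tr}
|\omega(X(s)^\gamma-Y(s)^\gamma)|\le\ell^C/S .
\end{equation}
Let $p$ be a smooth probability density supported in $[-\eta,\eta]$ with
$\|p'\|_{L^1}\le C/\eta$, and put $Y_1=\int p(s)Y(s)^\gamma\,ds$. Then
\[ u\dot Y_1=-\int p'(s)Y(s)^\gamma\,ds,\qquad\|Y_1\|\le S,\qquad
u\|\dot Y_1\|\le CS/\eta . \]

Both $Y_1$ and $\dot Y_1$ are built from fields in $\gamma\cN$. For
$(t,\mathbf x)\in\gamma\cN$, the time $t$ is of the order $v$, we have
$0<|\mathbf x|-t\le Cu$, and the angle between $\mathbf x$ and $e_1$ is
$O(\sqrt{u/v})$. If two points of rotated copies of $\gamma\cN$ have spatial parts
forming an angle $\beta$, it follows that
\[ |\mathbf x-\mathbf x'|^2-(t-t')^2\ge cv^2\beta^2-Cuv . \]
Since $d\ge3$, rotations in the $(x^1,x^2)$-plane thus produce
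$K\ge c\sqrt{v/u}$ mutually spacelike copies of $\gamma\cN$. The state $\omega$ is
rotation invariant, so Lemma~\ref{lem:pass} applies to the rotated copies of $Y_1$.
With \eqref{eq:H} and \eqref{eq:uv} we get
\[ |u\,\omega(\dot Y_1)|\le CS\Big(\frac{u\ell}{\eta K}\Big)^{1/2}
\le\ell^C\,S\,u^{3/4}v^{-1/4}\le\ell^CS^{-5/4}. \]
By \eqref{eq:tr}, this implies
\[ \Big|\int p(s)\,\frac d{ds}\,\omega(X(s)^\gamma)\,ds\Big|\le\ell^C/S . \]
The integral is the value at $x_0$ of a mollification of a component of
$\partial_{\mathbf n}\mathbf t^\gamma$. So \eqref{eq:moll} gives
$|\partial_{\mathbf n}\mathbf t^\gamma|\le\ell^C/S$ on $I$. As $u/v\le1/S$, we conclude
with \eqref{eq:poly} that
\begin{equation}\label{eq:der}
|\partial_-\mathbf t^\gamma(e_1)|\le\ell^C/S .
\end{equation}

{\bf Step 3.} Let $q(u,v)=\mathbf t^\gamma(e_1;\xi,\xi')$, where
$\xi,\xi'\in\{\partial_+,\partial_-\}$, and let $k$ of these two vectors equal
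$\partial_-$. The point $\gamma e_1$ has the coordinates $x^+=v$, $x^-=-u$. So
\eqref{eq:tg} gives
\[ u\,\partial_uq=(\nu+k)\,q-\partial_-\mathbf t^\gamma(e_1;\xi,\xi'). \]
Here $\nu+k\ge\frac12$, again because $d\ge3$. For $S\le u\le S^2$, we integrate this
equation from $u$ to $Su$. By \eqref{eq:poly} and \eqref{eq:der},
\[ |q(u,v)|\le S^{-1/2}|q(Su,v)|+\ell^C/S\le\ell^CS^{-1/2}. \]

{\bf Step 4.} We have $e_1=\partial_+-\partial_-$. For $uv=R$ and $S\le u\le S^2$,
Step~3 and Lemma~\ref{lem:cx} therefore show that $f(y):=\phi(-iS^9y)$ satisfies
\[ |f(y)|\le\ell^CS^{-1/2}\quad\text{for}\quad\frac1{2S}\le y\le\frac13 . \]
Moreover, $f$ is holomorphic and bounded by $e^{C\ell}$ for $|y|\le S/10$. The points
$y$ corresponding to $\zeta\in[-1,1]$ lie within distance $1/S\le c\ell^{-2}$ of this
interval. Lemma~\ref{lem:markov} gives $|\phi|\le\ell^CS^{-1/2}$ on $[-1,1]$, and the
assertion follows from \eqref{eq:flux}.
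\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The function $M$ is the maximum of a compact family of smooth functions, hence locally
Lipschitz. Where it is differentiable, its derivative equals $\partial_RF_{ab}(R)$ for
any maximizing pair $(a,b)$. For large $\kappa$, Proposition~\ref{prop:flux} thus gives
\[ |R\,\partial_R\log M(R)|\le(E\log R)^CR^{-1/40}\le R^{-1/50} \]
for almost all $R\ge E^\kappa$. By \eqref{eq:lim}, we obtain
$\log M(R)\le50R^{-1/50}$. This is at most $\log2$ if $\kappa$ is large.
\end{proof}

\section{The Reconstruction Theorem}\label{sec:6}

We now derive the three assertions of Theorem~\ref{thm:main} from
Theorem~\ref{thm:est}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $a\in V_\Delta$ and $u,u'\in V_E$. We may assume $E\ge\max(\Delta,2)$ and
$\kappa\ge1$. Put $R=E^\kappa$, $\rho=(R-1)/(R+1)$ and
$g=\mathbf c\delta_\rho\mathbf c^{-1}$. Then $g(0)=e/R$, so that
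$p:=\delta_Rgt_{-e}\in P$. Invariance under $g$ gives
\[ \la u,a(0)u'\ra=\big\la\rho^{-D}u,\,(pa)[\delta_R^{-1}]\,(\rho^Du')[\1]\,
\Omega\big\ra=\big\la\rho^{-D}u,\,U(\delta_R)^{-1}\Psi^R_{pa,\,\rho^Du'}\big\ra . \]
The element $p$ is the product of the dilation by $R$ about $e$ and an element of a
fixed compact subset of $P$. This dilation is conjugate in $P$ to
$\mathbf c\delta_R\mathbf c^{-1}$. Hence $\|pa\|\le C_aR^\Delta$. Since $R\ge E$, we
also have $\rho^{-E}\le C$. Theorem~\ref{thm:est} now yields
\[ |\la u,a(0)u'\ra|\le C_aE^{\kappa\Delta}\|u\|\,\|u'\|. \]

(b) Let $a_1,\dots,a_n$ belong to a fixed finite set of fields, on which the constants
may now depend. Put $\varrho=1+\max|x_j|$ and $\eps=\min(1,|x_i-x_j|)$. We choose a
center $x_*$ with $2\varrho\le|x_*|\le3\varrho$ for which the radii $|x_j-x_*|$ differ
by at least $c\eps/n^2$. This is possible because each pair of indices excludes only a
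slab of width $Cc\varrho/n^2$.

Order the points by their radii and use \eqref{eq:ins} on the spheres about $x_*$. The
correlation function becomes a vacuum expectation value of a product of contractions
and $n$ operators $\lambda^Da_j'(0)\lambda^D$. Here
$1-\lambda\ge c\eps/(n^2\varrho)$, and the $a'_j$ lie in a fixed $V_\Delta$ and have norm
at most $C\varrho^C$. By (a), each of these operators has norm at most
$C\varrho^C(1-\lambda)^{-C}$. Hence
\[ |\la a_1(x_1)\cdots a_n(x_n)\ra|\le(Cn\varrho/\eps)^{Cn}. \]
On test functions vanishing to infinite order at coinciding points, the $n$-point
function is therefore bounded by $C\,n!^C$ times a Schwartz norm of order $Cn$. This is
the linear growth condition of \cite{OS75}.

(c) This follows from (a) and Proposition~\ref{prop:W}. The vacuum is cyclic because
$V$ is dense. It is unique because, by Mautner's Lemma, a translation invariant vector
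is $G^c$-invariant and hence lies in $\ker D$.
\end{proof}

\begin{rem}
The stress tensor enters through \eqref{eq:ward}, which turns the logarithmic derivative
of an arbitrary four-point function into the expectation value of one fixed field. The
assumption $d\ge3$ is used in an essential way in Steps~2 and~3 of
Proposition~\ref{prop:flux}. For $d=2$ there are only two mutually spacelike copies of
$\gamma\cN$, and $\nu=0$.
\end{rem}

\appendix
\section{Two lemmas on holomorphic functions}

The first lemma is an edge-of-the-wedge inequality, proved by the approximation method
of \cite{BT81}. The second is a form of Markov's inequality.

\begin{lem}\label{lem:wedge}
Let $\Gamma_1,\dots,\Gamma_k\subset\R^n$ be disjoint open convex cones. Let $\Phi_j$ be
holomorphic and of polynomial growth on
\[ \{x+iy:|x|<5\delta,\ |y|<2\delta,\ y\in\Gamma_j\}. \]
Suppose that the $\Phi_j$ have the same boundary value and that
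$|\Phi_j(x+iy)|\le m(y)$, where $m\ge1$. Let $Z$ be a $\C^n$-valued function, continuous
on the closed unit disc and holomorphic inside, with $|Z|\le\delta$. If
$\Im Z(0)\in\Gamma_1$ and $\Im Z(e^{i\varphi})\in\bigcup_j\Gamma_j$ for almost all
$\varphi$, then
\[ \log|\Phi_1(Z(0))|\le\frac1{2\pi}\int_0^{2\pi}\log m\big(\Im Z(e^{i\varphi})\big)\,
d\varphi . \]
\end{lem}

\begin{proof}
Convolution in $x$ with a smooth probability density of small support preserves the
majorant. We may therefore assume that the $\Phi_j$ are continuous up to the closed cones
and agree with one function $\Phi$ for $y=0$. Consider the entire functions
\[ P_\lambda(z)=(\lambda/\pi)^{n/2}\int_{|x'|\le4\delta}e^{-\lambda(z-x')^2}\Phi(x')\,dx' . \]
For $z=x+iy$ with $|z|\le\delta$ and $y\in\Gamma_j$, we shift the contour by $iy$. On the
lateral boundary the Gaussian is at most $e^{-8\lambda\delta^2}$. Hence
$P_\lambda\to\Phi_j$ uniformly on this set as $\lambda\to\infty$. Apply the mean value
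inequality to the subharmonic function $\log|P_\lambda\circ Z|$ and pass to the limit.
\end{proof}

\begin{lem}\label{lem:markov}
Let $I\subset\R^n$ be a cube of side $2\delta$ and $\ell\ge1$. Let $f$ be holomorphic, with
$|f|\le e^{C_0\ell}$, on the concentric polydisc of radius $4\delta$. There is a $c>0$,
depending only on $n$, $C_0$ and a lower bound for $\delta$, such that
\[ |f(z)-f(x)|\le\tfrac12\sup_I|f|+e^{-\ell}\quad\text{for}\quad x\in I,\
|z-x|\le c\ell^{-2}. \]
\end{lem}

\begin{proof}
A Taylor polynomial $p$ of degree $k=O(\ell)$ approximates $f$ within $e^{-\ell}/3$ on the
polydisc of radius $2\delta$. Markov's inequality gives
$\sup_I|\partial^\alpha p|\le(k^2/\delta)^{|\alpha|}\sup_I|p|$. By Taylor's formula,
\[ |p(z)-p(x)|\le\big(e^{nk^2|z-x|/\delta}-1\big)\sup_I|p| , \]
and this is at most $\frac12\sup_I|p|$ if $c$ is small.
\end{proof}

\end{document}
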